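\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\d{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vv}{{\bf v}}
\newcommand{\nn}{{\bf n}}
\newcommand{\xx}{{\bf x}}

\begin{document}
\begin{center}
{\LARGE \bf Flat spectrum from conformal rolling\\[0.3cm]
in strongly inhomogeneous backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a conformal scalar field in a negative quartic potential
generates a flat spectrum without a homogeneous background or a vacuum
initial state. The rolling solution may end on any smooth spacelike
hypersurface, in any smooth metric, and its perturbations may be in any
Hadamard state. The phase perturbations then freeze out with a universal
spectrum, up to relative corrections of order $1/k$. We use this result
to sum the leading infrared logarithms of the model to all orders. They
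cancel in the direction-averaged spectrum, apart from the running of the
coupling, and produce statistical anisotropy whose distribution we find
in closed form.
\end{abstract}

\section{Introduction}

The nearly flat spectrum of scalar perturbations is usually attributed
to inflation, but it can also be traced to conformal
symmetry~\cite{R,genesis,HK} (Ref.~\cite{review} is a review). In
Rubakov's model~\cite{R}, a complex scalar field, conformally coupled to
gravity, rolls down the potential $V=-h^2|\phi|^4$. In the homogeneous
background $a\phi=1/[h(\eta_*-\eta)]$, vacuum fluctuations of the phase
$\theta={\rm Arg}\,\phi$ freeze out with the spectrum\footnote{The often
quoted value $h^2/4\pi^2$ refers to $\sqrt2\,{\rm Arg}\,\phi$, see
Ref.~\cite{LRR}.}
\be
{\cal P}_\theta=\frac{h^2}{8\pi^2}\;.
\label{flat}
\ee
The model does not keep its background homogeneous, however. Radial
perturbations turn the end-of-roll time $\eta_*$ into a random field. Its
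gradient $\vv=\nabla\eta_*$, built of modes between an infrared cutoff
$\Lambda$ and $k$, has the variance
\be
\langle v^2\rangle=\frac{9h^2}{8\pi^2}\ln\frac k\Lambda\;.
\label{v2}
\ee
It was argued heuristically in Ref.~\cite{R} that flatness survives.
Later work determined the effects of order $h$ and $h^2$: statistical
anisotropy~\cite{LR}, non-Gaussianity~\cite{LMR}, and a tilt in the
version with an intermediate stage~\cite{LRR}. Their relation to Ward
identities was found in Ref.~\cite{CJKS}. These calculations require
small $v$. For long rolling the right hand side of \eqref{v2} exceeds 1,
which causality forbids, so the expansion must fail. To our knowledge,
only highly symmetric backgrounds have been treated non-perturbatively,
namely the boosted homogeneous solution~\cite{LR,LRR} and the bubble of
false vacuum decay~\cite{bubble}.

In this paper we remove these restrictions. In Section~\ref{sec-2} we
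prove that \eqref{flat} holds, in the intrinsic geometry of the
end-of-roll hypersurface, for non-linear backgrounds with no symmetry and
no small parameter. The background phase may vary in space, so that
radial and phase perturbations mix, and the state need not be the vacuum.
The error estimate is of optimal order. The closest mathematical work
concerns a single field on asymptotically de~Sitter spaces that are
smooth up to the conformal boundary~\cite{Vasy,VW}. We have a coupled
system with less regular coefficients, and give a direct proof. In
Section~\ref{sec-3} we deduce that the direction-averaged spectrum in the
cosmic frame is given by \eqref{flat} for every profile $\eta_*(\xx)$.

In Section~\ref{sec-4} we sum all powers of $h^2\ln(k/\Lambda)$. As
shorter modes are added, $\vv$ diffuses in the ball $v<1$, and the
diffusion equation is exactly solvable. Unlike the two preceding
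sections, this one is not a mathematical proof. It is a leading-logarithm
calculation by the stochastic method of Ref.~\cite{stochastic}. As a
check, it reproduces the tilt obtained by a different method in
Ref.~\cite{LRR}. Section~\ref{sec-5} contains some remarks, and the
backgrounds are constructed in the Appendix.

\section{Freezing out in an inhomogeneous background}
\label{sec-2}

We treat $\phi$ as a spectator in an arbitrary smooth metric,
\be
\Box\phi-\frac R6\,\phi=2h^2|\phi|^2\phi\;.
\label{eom}
\ee
Let $\Sigma$ be a smooth spacelike hypersurface, which we take to be
compact (a periodic box of any size will do). To its past we use Gaussian
coordinates,
\[
ds^2=dt^2-g_{ij}(t,\xx)\,dx^idx^j\;,\qquad 0<t\le t_0\;.
\]
Here $t$ is the proper time that {\it remains} until $\Sigma$, and a dot
will denote $\d_t$. We make two assumptions.

The first is that the background is a solution to \eqref{eom} of the form
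\be
\phi_c=\frac{{\rm e}^{i\Theta(\xx)}}{ht}
\left[1+b(\xx)\,t+O(t^2)\right]\;,
\label{bg}
\ee
where $\Theta$ and $b$ are smooth and real, and all spatial derivatives
of the remainder are also $O(t^2)$. We show in the Appendix that such
solutions exist for every $\Sigma$, every $\Theta$ and two more arbitrary
real functions. This makes four free functions, as many as in the Cauchy
data. For a real field in Minkowski space, blow-up of this type is known
to be locally stable under sufficiently regular perturbations of the
data~\cite{Kich,KL}.

To write the equation for perturbations, we define
\[
J=\left[\frac{\det g(t)}{\det g(0)}\right]^{1/4},\qquad
\omega^2(t)=1-J\Delta_{g(t)}J^{-1}\;,\qquad
\delta\phi=\frac{{\rm e}^{i\Theta}}{\sqrt2\,J}\,(\psi_2+i\psi_1)\;,
\]
in some fixed unit of length. Note that $\psi_1$ is the phase direction
and $\psi_2$ the radial one. The operator $\omega$ is positive and
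self-adjoint in the scalar product $(f,f')=\int d^3x\sqrt{\det
g(0)}\,ff'$, whose norm we denote by $\|\cdot\|$. Linearizing \eqref{eom}
gives
\be
\ddot\psi_l+\left(\omega^2-\frac{c_l}{t^2}\right)\psi_l=(Q\psi)_l\;,
\qquad c_l=l(l+1)\;,\quad l=1,2\;,
\label{lin}
\ee
where
\[
Q=B+\frac Ut+W\;,\qquad U={\rm diag}\,(2c_lb)\;.
\]
The operator $B=\omega^2-{\rm e}^{-i\Theta}\omega^2{\rm e}^{i\Theta}$,
acting on $\psi_2+i\psi_1$, is symmetric, of first order and smooth in
$t$. The symmetric matrix $W(t,\xx)$ is bounded together with its spatial
derivatives. Since $Q$ is symmetric, the quantity
\[
\sigma[u]=(\dot u,\psi)-(u,\dot\psi)
\]
is conserved for any real $c$-number solution $u=(u_1,u_2)$ of
\eqref{lin}.

The second assumption concerns the quantum state. We require that at
$t=t_0$, for arbitrary data $u,\dot u$,
\be
\langle\sigma[u]^2\rangle=\frac12(\dot u,\omega^{-1}\dot u)
+\frac12(u,\omega u)+O\left(\|\omega^{-1}\dot u\|^2+\|u\|^2\right)\;.
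\label{state}
\ee
In other words, the equal-time correlators approach their vacuum values
at large momenta with relative error $O(1/k)$. Every Hadamard state has
this property, since its equal-time correlators are pseudodifferential
operators with the Minkowskian leading symbols (cf.\ Ref.~\cite{Junker}).
Occupation numbers at finite momenta are unrestricted.

We are after the frozen phase perturbation and the delay of the end of
rolling,
\[
\delta\theta=\lim_{t\to0}{\rm Im}\,\frac{\delta\phi}{\phi_c}\;,\qquad
\delta t=-\lim_{t\to0}\,t\,{\rm Re}\,\frac{\delta\phi}{\phi_c}\;.
\]
We say that a family of real test functions $f$ has {\it scale $k$} if
$\|\omega^mf\|\lesssim k^m$ for every real $m$. Hereafter the constants
implied by $\lesssim$ and $O$ may depend on $m$, the background and the
state, but not on $k$ or $t$. Examples are smooth wave packets of momentum
$k$ and normalized eigenfunctions of the Laplacian with eigenvalue $-k^2$.
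Our main claim is the following.

{\it Under the assumptions \eqref{bg} and \eqref{state}, the limits
$(f,\delta\theta)$ and $(f,\delta t)$ exist in mean square for every
smooth $f$. If $f$ has scale $k\to\infty$, then}
\begin{align}
\langle(f,\delta\theta)^2\rangle&=\frac{h^2}{4}
\left[(f,\omega^{-3}f)+O(k^{-4})\right]\;,
\label{main1}\\
\langle(f,\delta t)^2\rangle&=\frac{9h^2}{4}
\left[(f,\omega^{-5}f)+O(k^{-6})\right]\;,
\label{main2}
\end{align}
{\it where $\omega^2=1-\Delta_\Sigma$ involves only the induced metric of
$\Sigma$.}

The idea is to represent the frozen fields as $\sigma[u]$ for a solution
$u$ that vanishes on $\Sigma$, and to carry the right hand side of
\eqref{state} to $\Sigma$ with an adiabatic invariant. We use the
following standard facts~\cite{Shubin}. The power $\omega^r$ is a scalar
pseudodifferential operator of order $r$, and its $t$-derivatives have
order at most $r$. Its commutator with an operator of order $r'$ has order
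$r+r'-1$. Likewise, varying the metric does not raise the order of
$(\omega^2+\mu^2)^{r/2}$, uniformly in the large parameter $\mu$.

The first step is an energy estimate that is uniform down to $t=0$. For
each $l$, suppressing the index, we put
\[
M=\left(\omega^2+\frac c{t^2}\right)^{1/2},\qquad
y=\frac{\sqrt c}{tM}\;,\qquad 0<y\le1\;,
\]
\[
Y=\omega^{m-l}(1+y)^3M^{l+1}u_l\;,\qquad
Z=\omega^{m-l}(1+y)^3M^{l}\dot u_l\;,
\]
and $E_m^2=\sum_l(\|Y\|^2+\|Z\|^2)$. Let us ignore for a moment both $Q$
and the time dependence of $\omega$. Then $\dot M=-y^2M/t$ and
$\dot y=-y(1-y^2)/t$, so that
\begin{align*}
\dot Y&=MZ-t^{-1}\left[3y(1-y)+(l+1)y^2\right]Y\;,\\
\dot Z&=-MY+2\sqrt c\,t^{-1}yY-t^{-1}\left[3y(1-y)+ly^2\right]Z\;.
\end{align*}
For each eigenmode of $\omega$ this gives
\[
\frac t2\frac{d}{dt}(Y^2+Z^2)=
-y^2\left(\sqrt{l+1}\,Y-\sqrt l\,Z\right)^2
-y(1-y)\left(3Y^2+3Z^2-2\sqrt c\,YZ\right)\;,
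\]
which is non-positive because $\sqrt c<3$. By the facts quoted above, the
time dependence of $\omega$ adds to $\dot Y$ and $\dot Z$ terms of norm
$O(E_m)$. So does $Q$. For its diagonal part this follows from
$\omega,\,t^{-1}\le M$. Its off-diagonal parts are of first order and
bounded in $t$, so they contribute at most a constant times
\[
\|\omega^{m-1}M^2u_1\|\le E_m\;,\qquad
\|\omega^{m}Mu_2\|\le\|\omega^{m-2}M^3u_2\|\le E_m
\]
to the equations with $l=2$ and $l=1$, respectively. Gronwall's
inequality then yields
\be
E_m(t)\lesssim E_m(t')\;,\qquad 0<t'\le t\le t_0\;.
\label{energy}
\ee

The second step is to take the limit at $\Sigma$. Given smooth $f_1,f_2$,
let $u^\epsilon$ be the solution with $u_l=0$ and
$\dot u_l=\epsilon^lf_l$ at $t=\epsilon$. Then
\be
\sigma[u^\epsilon]=\sum_l\left(f_l,\epsilon^l\psi_l(\epsilon)\right)\;,
\qquad
E_m(\epsilon)\lesssim\sum_l\left(\|\omega^{m-l}f_l\|
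+\epsilon^l\|\omega^mf_l\|\right)\;.
\label{eps}
\ee
By \eqref{energy}, $u_l^\epsilon=O(t^{l+1})$ in every Sobolev norm,
uniformly in $\epsilon\le t$. Equation \eqref{lin} therefore reads
$\ddot u_l-c_lu_l/t^2=O(t^l)$. Integrating it with the homogeneous
solutions $t^{l+1}$ and $t^{-l}$, we get, at fixed $f_l$,
\be
u^\epsilon_l=\frac{t^{l+1}-\epsilon^{2l+1}t^{-l}}{2l+1}\,f_l+O(t^{l+2})\;,
\label{small-t}
\ee
together with the differentiated formula. For $\epsilon'<\epsilon$ the
difference $u^\epsilon-u^{\epsilon'}$ thus has
$E_m(t)\lesssim(\epsilon/t)^3+t$. Choosing $t=\sqrt\epsilon$ and applying
\eqref{energy} again, we see that $u^\epsilon$ converges to a solution $u$
in all Sobolev norms. By \eqref{state}, $\sigma[u^\epsilon]\to\sigma[u]$
in mean square. The bounds are uniform on bounded sets of smooth $f_l$,
so the corrections from $J$ and from the square bracket in \eqref{bg} drop
out. Here we use that $b$ is real, so that $\psi_2$ enters
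${\rm Im}\,(\delta\phi/\phi_c)$ with coefficient $O(t^3)$. Hence the
frozen fields exist, and
\be
(f_1,\delta\theta)-(f_2,\delta t)=\frac h{\sqrt2}\,\sigma[u]\;.
\label{dual}
\ee

From now on let $k^{-l}f_l$ have scale $k$. Then \eqref{energy} and
\eqref{eps} give $E_m\lesssim k^m$ for $u$. Using either $M\ge\omega$ or
$M\ge t^{-1}$, we obtain for all $m$
\be
\|\omega^mu_l\|\lesssim k^{m-1}\nu^{l+1}\;,\qquad
\|\omega^m\dot u_l\|+\|\omega^m(Qu)_l\|\lesssim k^m\nu^l\;,
\label{bounds}
\ee
where $\nu=\min(1,kt)$.

The third step is the adiabatic invariant. With $z=\omega t$, we define
\[
N=\frac12\sum_l\Big[\big(\dot u_l,\omega^{-1}\alpha_l(z)\dot u_l\big)
-\big(\dot u_l,\alpha_l'(z)u_l\big)
+\big(u_l,\omega\beta_l(z)u_l\big)\Big]\;,
\]
where
\begin{align*}
\alpha_1&=1+z^{-2}\;,&\beta_1&=1-z^{-2}+z^{-4}\;,\\
\alpha_2&=1+3z^{-2}+9z^{-4}\;,&\beta_2&=1-3z^{-2}+36z^{-6}\;.
\end{align*}
These are the squared moduli of $\sqrt{\pi z/2}\,H^{(1)}_{l+1/2}(z)$ and
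of its derivative. They obey
\[
2\beta=\alpha''+2\left(1-\frac c{z^2}\right)\alpha\;,\qquad
\beta'=-\left(1-\frac c{z^2}\right)\alpha'\;,
\]
which are the conditions for $N$ to be conserved at constant $\omega$ and
$Q=0$. From \eqref{small-t} with $\epsilon=0$ we find
\be
N(0)=\frac12(f_1,\omega^{-3}f_1)+\frac92(f_2,\omega^{-5}f_2)\;,
\label{N0}
\ee
while \eqref{state} and \eqref{bounds} give
\be
N(t_0)=\langle\sigma[u]^2\rangle+O(k^{-2})\;.
\label{N1}
\ee

It remains to show that $N$ changes by $O(k^{-2})$. Its derivative
consists of terms in which a power $\omega^r$ is replaced by
$\d_t\omega^r$, and terms in which one $\dot u$ is replaced by $Qu$. At
$kt\le1$ each of them is $O(k^{-1})$ by \eqref{bounds}, so this interval
contributes $O(k^{-2})$. At $kt\ge1$ the terms that come from negative
powers of $z$ are $O(k^{-3}t^{-2})$, and their integral is again
$O(k^{-2})$. What is left is
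\[
I=\frac12(u,\dot\omega u)-\frac12(\dot u,T\dot u)
+(\dot u,\omega^{-1}Qu)\;,\qquad T=\omega^{-1}\dot\omega\,\omega^{-1}\;.
\]
This is of order $k^{-1}$, but at that order it is a total derivative.
Indeed, $T$ has order $-1$ and $\dot\omega-T\omega^2=[\omega,T]\omega$ has
order 0. Using \eqref{lin} and \eqref{bounds} we obtain
\[
\frac{d}{dt}(u,T\dot u)=(\dot u,T\dot u)-(u,\dot\omega u)
+O(k^{-2}+k^{-3}t^{-2})\;.
\]
Next, let $S$ be the symmetric part of $\omega^{-1}(B+U/t)$. Then
\[
\omega^{-1}Q-S=\tfrac12[\omega^{-1},B]+\omega^{-1}W
+\tfrac1{2t}[\omega^{-1},U]\;,
\]
where the three operators have orders $-1$, $-1$ and $-2$. Also,
$(u,\dot Su)=O(k^{-2}+k^{-3}t^{-2})$. So at $kt\ge1$
\[
I=\frac12\frac{d}{dt}\Big[(u,Su)-(u,T\dot u)\Big]
+O(k^{-2}+k^{-3}t^{-2})\;.
\]
The square bracket is $O(k^{-2})$ throughout this interval. We conclude
that $N(t_0)-N(0)=O(k^{-2})$. Combining this with \eqref{dual}, \eqref{N0}
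and \eqref{N1}, and taking $(f_1,f_2)=(kf,0)$ or $(0,k^2f)$, we arrive at
\eqref{main1} and \eqref{main2}. This completes the proof.

The covariance $h^2/(4q^3)$ at proper momentum $q$ is the flat spectrum
\eqref{flat}. The order of the error cannot be improved in general, since
a relative correction proportional to $\d_i\d_j\eta_*/k$ is present already
for weak inhomogeneity~\cite{LR}.

\section{Passing to the cosmic frame}
\label{sec-3}

We now specialize to a spatially flat FRW Universe, where $a\phi$ obeys
\eqref{eom} in the Minkowski metric $d\eta^2-d\xx^2$. Let $\Sigma$ be
given by $\eta=\eta_*(\xx)$. Its normal moves with velocity
$\vv=\nabla\eta_*$, and its induced metric is
\[
g_{ij}=\delta_{ij}-v_iv_j\;,\qquad \sqrt{\det g}=\gamma^{-1}
\equiv\sqrt{1-v^2}\;.
\]
A wave of conformal momentum ${\bf k}=k\nn$ has proper momentum
$q_\parallel=\gamma k_\parallel$, ${\bf q}_\perp={\bf k}_\perp$, where the
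components are taken along and across $\vv$. The spectrum in a patch with
a smooth window $w(\xx)$, normalized by $\int w^2d^3x=1$, is
\[
{\cal P}_\theta({\bf k})=\frac{k^3}{2\pi^2}
\left\langle\left|\int d^3x\,w\,{\rm e}^{-i{\bf kx}}\delta\theta
\right|^2\right\rangle
\]
with symmetric ordering. We apply \eqref{main1} to the real and imaginary
parts of $f=\gamma w\,{\rm e}^{-i{\bf kx}}$. On this function
$\omega^{-3}$ acts as multiplication by $q^{-3}$, up to $O(k^{-4})$.
Therefore\footnote{A delay $\delta t$ along the normal also shifts $\xx$,
which adds $-\gamma\,\delta t\,\vv\cdot\nabla\Theta$ to the phase at fixed
$\xx$. By \eqref{main2} and the Cauchy--Schwarz inequality, this is within
the error in \eqref{cosmic}.}
\be
{\cal P}_\theta({\bf k})=\frac{h^2}{8\pi^2}
\left[\int d^3x\,w^2F(\nn,\vv(\xx))+O(k^{-1})\right],\qquad
F=\frac{\gamma}{\left[1+\gamma^2(\nn\vv)^2\right]^{3/2}}\;.
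\label{cosmic}
\ee
The leading term is independent of $k$ in every direction. At small $v$
it reduces to the quadrupole anisotropy of Ref.~\cite{LR}. In general all
even multipoles are present, and the local power across $\vv$ exceeds that
along $\vv$ by the factor $\gamma^3$.

The average over directions is insensitive to $\vv$, because
\[
\int\frac{d\Omega_\nn}{4\pi}\,F
=\int_0^1\frac{\gamma\,d\mu}{(1+\gamma^2v^2\mu^2)^{3/2}}
=\frac{\gamma}{\sqrt{1+\gamma^2v^2}}=1\;.
\]
Thus, in every patch and for every background \eqref{bg},
\be
\bar{\cal P}_\theta(k)\equiv\int\frac{d\Omega_\nn}{4\pi}\,
{\cal P}_\theta({\bf k})=\frac{h^2}{8\pi^2}\left[1+O(k^{-1})\right]\;.
\label{monopole}
\ee

\section{Summing infrared logarithms}
\label{sec-4}

Let the inhomogeneity now be the one that the model creates itself, out of
vacuum fluctuations with momenta above $\Lambda$. We consider the limit
$h\to0$ with $h^2\ln(k/\Lambda)$ fixed. We adopt the usual rule of the
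stochastic method~\cite{stochastic}: longer modes act on much shorter ones
as a classical background, while modes that still oscillate affect the
longer ones only by renormalizing the parameters. We do not derive this
rule from the interacting quantum theory. The renormalized mass is set to
zero.

Renormalization gives logarithms of the same order as the infrared ones,
so we keep it. The one-loop beta function of $\lambda|\phi|^4$ is
$20\lambda^2/16\pi^2$, and the theory with $\lambda=-h^2$ is asymptotically
free, as noted in this context in Ref.~\cite{HK}. We take the scale factor
to be nearly constant during rolling. The phase and the position of
$\Sigma$ are unaffected by a rescaling of $\phi$, so the only effect is
that modes of momentum $k$ freeze out with the coupling $h(k)$, where
\be
\frac{dh^2}{d\ln k}=-\frac{5h^4}{4\pi^2}\;.
\label{beta}
\ee

Suppose that the modes below $k$ have produced the velocity $\vv$, not
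necessarily small, at a given point $\xx$. We add the shell of conformal
momenta $k<p<k{\rm e}^s$, with $1\ll s\ll h^{-2}$. Since $h^2s\ll1$, the
shell is a linear perturbation. Its background is smooth on the scale
$1/k$, so Section~\ref{sec-2} applies with $t_0\sim1/k$ and relative error
$k/p$. After integration over the shell this error is of order $1/s$. The
delay at fixed $\xx$ is $\delta\eta_*=\delta t/\gamma$, and \eqref{main2}
gives
\be
\langle\delta v_i\,\delta v_j\rangle
=\frac{9h^2}{4\gamma^2}\int\frac{d^3q}{(2\pi)^3}\frac{p_ip_j}{q^5}
=\frac{3h^2s}{8\pi^2}\,(1-v^2)(\delta_{ij}-v_iv_j)\;.
\label{noise}
\ee
We have used $p_\parallel=q_\parallel/\gamma$, and the fact that every ray
in ${\bf q}$-space crosses the shell over $s$ e-folds.

The essential point is that \eqref{noise} depends on the background only
through $\vv$. By Section~\ref{sec-2}, the curvature of $\Sigma$, the
gradient of the phase and the earlier history do not enter. The evolution
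of $\vv$ with $\ln k$ is therefore a closed Markov process.

This process has no drift. The mean of $\delta\eta_*$ first appears at
order $h^2$. It has the dimension of length, so the integral over the
shell is saturated at the lower edge and is of order $h^2/k$. Being
determined by the background, it varies over distances of at least $1/k$.
Hence $\langle\delta\vv\rangle=\nabla\langle\delta\eta_*\rangle=O(h^2)$,
without the factor $s$. Moments of $\delta\vv$ above the second are
$O(h^4s^2)$ and are negligible as well. So for any function $G(\vv)$,
\be
\frac{d}{d\tau}\langle G\rangle=\langle LG\rangle\;,\qquad
L=(1-v^2)(\delta_{ij}-v_iv_j)\frac{\d^2}{\d v_i\d v_j}\;,
\label{FP}
\ee
with $\vv=0$ at $\tau=0$. Here, by \eqref{beta},
\be
\tau(k)=\int_\Lambda^k\frac{dp}{p}\,\frac{3h^2(p)}{16\pi^2}
=\frac3{20}\ln\frac{h^2(\Lambda)}{h^2(k)}\;.
\label{tau}
\ee

To solve \eqref{FP}, we note that the coefficient matrix of $L$ is the
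inverse metric of hyperbolic velocity space, whose Laplacian is
$\Delta_H=L-2(1-v^2)v_i\,\d/\d v_i$. Since $\Delta_H\gamma=3\gamma$ and
$\d\ln\gamma/\d v_i=\gamma^2v_i$, we have
\[
L=\gamma^{-1}(\Delta_H-3)\,\gamma\;.
\]
The factor $\gamma$ converts proper volume on $\Sigma$ into coordinate
volume, so the absence of drift agrees with Lorentz invariance. In terms of
the rapidity $\rho$, defined by $v=\tanh\rho$, the heat kernel of
$\Delta_H$ is~\cite{Davies}
\[
(4\pi\tau)^{-3/2}\,\frac{\rho}{\sinh\rho}\,
{\rm e}^{-\tau-\rho^2/4\tau}\;.
\]
We multiply it by ${\rm e}^{-3\tau}\cosh\rho$ and by the volume element
$4\pi\sinh^2\!\rho\,d\rho$. The result is that $\vv$ is distributed
isotropically, with the probability
\be
dP=\frac{\rho\,\sinh2\rho}{4\sqrt\pi\,\tau^{3/2}}\,
\exp\left(-4\tau-\frac{\rho^2}{4\tau}\right)d\rho\;.
\label{pdf}
\ee
At small $\tau$ one has $\langle v^2\rangle=6\tau-24\tau^2+\dots$, and the
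first term is \eqref{v2}. The causality bound $v<1$ now holds for all
$\tau$. The hypersurface approaches a null one only asymptotically: from
$L\gamma^{-1}=-3\gamma^{-1}$ we get
\[
\left\langle\sqrt{1-v^2}\right\rangle={\rm e}^{-3\tau}
=\left[\frac{h^2(k)}{h^2(\Lambda)}\right]^{9/20}\;.
\]

The spectrum follows from \eqref{cosmic}. Consider a patch of size
$H_0^{-1}$. Its overall velocity $\vv_0$ is drawn from \eqref{pdf} with
$\tau=\tau(H_0)$. Averaging over the modes between $H_0$ and $k\gg H_0$, we
obtain
\be
{\cal P}_\theta({\bf k})=\frac{h^2(k)}{8\pi^2}
\left({\rm e}^{[\tau(k)-\tau(H_0)]L}F\right)(\nn,\vv_0)\;.
\label{resummed}
\ee
Averaging over $\nn$ commutes with $L$ and turns $F$ into 1. So, to all
orders in the leading logarithms and for every $\vv_0$,
\be
\bar{\cal P}_\theta(k)=\frac{h^2(k)}{8\pi^2}\;,\qquad
n_s-1\equiv\frac{d\ln\bar{\cal P}_\theta}{d\ln k}
=-\frac{5h^2(k)}{4\pi^2}\;.
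\label{tilt}
\ee
The infrared logarithms have cancelled. The remaining tilt is due to the
conformal anomaly, in line with the effect of explicit symmetry
breaking~\cite{OR}.

The anisotropy, on the other hand, acquires a scale dependence that is
absent at order $h^2$. With components of $\vv$ now taken along and across
$\nn$, we have $F=1+F_2+F_4+\dots$, where
\[
F_2=\tfrac12v_\perp^2-v_\parallel^2\;,\qquad
F_4=\tfrac38v_\perp^4-\tfrac32v_\parallel^2v_\perp^2\;.
\]
The flat Laplacian in $\vv$ annihilates $F_2$ and maps $F_4$ to $6F_2$,
while the term $-v_iv_j$ in $L$ contributes $-2F_2$. Hence
$LF=4F_2+O(v^4)$. For small $v_0$ and small $\tau(k)-\tau(H_0)$, the
relative quadrupole amplitude $g_*$ therefore grows with momentum,
\be
\frac{d\ln|g_*|}{d\ln k}=\frac{3h^2}{4\pi^2}=\frac35\,(1-n_s)\;.
\label{gstar}
\ee

An independent test of \eqref{FP} is provided by the scenario of
Ref.~\cite{LRR}, where the phase propagates as a free massless field for a
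long time after $\Sigma$. An element of $\Sigma$ emits waves of mean square
amplitude proportional to $h^2d^3q/q^3$ in its rest frame. By Lorentz
invariance of $d^3q/q$, this equals
$h^2\gamma^{-2}(1-\nn\vv)^{-2}d^3k/k^3$ for waves travelling along $\nn$ in
the cosmic frame. A ray leaving the point $\xx$ is later found at
$\xx+\nn[\eta-\eta_*(\xx)]$, and the Jacobian of this map is $1-\nn\vv$.
The mean spectrum is thus proportional to $h^2\langle G\rangle$ with
\[
G=\frac{1-v^2}{1-\nn\vv}\;.
\]
Direct differentiation gives $LG=-4G$, so in this scenario
\be
\bar{\cal P}_\theta(k)\propto h^2(k)\,{\rm e}^{-4\tau(k)}\;.
\label{inter}
\ee
If the running is ignored, this is a pure power law with
$n_s-1=-3h^2/4\pi^2$. That is the tilt found in Ref.~\cite{LRR} by an
explicit calculation at order $h^2$, and \eqref{inter} shows that it
exponentiates. With the running included,
$\bar{\cal P}_\theta\propto[h^2(k)]^{8/5}$ and $n_s-1=-2h^2/\pi^2$.

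\section{Conclusions}
\label{sec-5}

Several comments are in order. First, homogeneous initial conditions are
not needed for a flat spectrum. The modes that are short compared with the
inhomogeneities of the background and the excitations of the state retain
only the induced metric of $\Sigma$. After averaging over directions, even
that drops out. Isotropy does not come for free, as \eqref{cosmic} shows.

Second, a long rolling stage endangers isotropy rather than flatness.
According to \eqref{pdf}, a typical patch is strongly anisotropic once
$\tau(H_0)$ is of order 1. The observational limit
$h^2\ln(H_0/\Lambda)<0.30$ quoted in Ref.~\cite{review} corresponds to
small $\tau(H_0)$.

Third, the relation \eqref{gstar} has no free parameter. It carries over
to the adiabatic perturbations if the phase stays frozen after rolling, the
conversion is linear, and \eqref{beta} is the only source of tilt.

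Finally, we have not shown that all initial data lead to a solution of the
form \eqref{bg}, and we have neglected the back reaction of $\phi$ on the
metric. A diagrammatic proof of \eqref{FP} and the calculation of
subleading logarithms also remain open.

\section*{Appendix}

Here we construct the solutions \eqref{bg} for arbitrary smooth $\Sigma$
and $\Theta$. We follow the Fuchsian method used for real fields in
Refs.~\cite{Kich,KL}. Put $\phi={\rm e}^{i\Theta}(1+\zeta)/(ht)$ and
$D=t\,\d_t$. Equation \eqref{eom} becomes
\[
(D+1)(D-4)\,{\rm Re}\,\zeta={\rm Re}\,{\cal F}\;,\qquad
D(D-3)\,{\rm Im}\,\zeta={\rm Im}\,{\cal F}\;,
\]
where
\[
{\cal F}=tK(1+\zeta-D\zeta)
+t^2{\rm e}^{-i\Theta}\left(\Delta_{g}+\frac R6\right)
\left[{\rm e}^{i\Theta}(1+\zeta)\right]
+2\zeta^2+4|\zeta|^2+2|\zeta|^2\zeta
\]
and $K=\d_t\ln\sqrt{\det g}$. Every term in ${\cal F}$ either carries an
explicit power of $t$ or is at least quadratic in $\zeta$. We can therefore
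solve order by order, with $\zeta=\sum_{n\ge1}t^n\zeta_n$ and $\zeta_n$
polynomial in $\ln t$. On such polynomials the operators on the left are
invertible, except for ${\rm Im}\,\zeta_3$ and ${\rm Re}\,\zeta_4$. In these
two cases they are surjective with a one-dimensional kernel, which gives
the two extra free functions. There are no logarithms at $n=1,2$, and
$b=\zeta_1=-K(0,\xx)/6$ is real.

We truncate the series so that it solves \eqref{eom} up to $O(t^p)$ with
$p>4$, and add a correction ${\rm e}^{i\Theta}r/(hJ)$. The equation for it
is
\[
\ddot r+\omega^2r=\frac{4r+2r^*}{t^2}+{\cal R}\;.
\]
Here ${\cal R}$ contains the source $O(t^p)$, the term $Br$, and terms of
degree one to three in $r,r^*$ whose coefficients are $O(t^{-1})$ with all
spatial derivatives. For integer $m\ge2$ let
\[
e_m^2=\|\omega^m\dot r\|^2+\|\omega^{m+1}r\|^2+t^{-2}\|\omega^mr\|^2\;.
\]
As long as $|r|\le1$, the Sobolev product inequality gives
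$\|\omega^m{\cal R}\|\lesssim e_m+t^p$, and so
\[
\dot e_m\le\left(\frac4t+C_m\right)e_m+C_mt^p\;.
\]
With zero data at $t=\epsilon$ this yields $e_m\lesssim t^{p+1}$, uniformly
in $\epsilon$. The case $m=2$ keeps $|r|\le1$ up to some $t_0$ independent
of $\epsilon$, so the solution exists up to $t_0$ and obeys the bounds for
all $m$. The difference of the solutions started at $\epsilon$ and at
$\epsilon'<\epsilon$ obeys the same inequality without the source. Its norm
is therefore $O(\epsilon^{p+1}t^4/\epsilon^4)$, which tends to zero. The
limit $\epsilon\to0$ is an exact solution to \eqref{eom} of the form
\eqref{bg}.

\begin{thebibliography}{99}

\bibitem{R} V.~A.~Rubakov, JCAP {\bf 0909} (2009) 030 [arXiv:0906.3693].

\bibitem{genesis} P.~Creminelli, A.~Nicolis and E.~Trincherini,
JCAP {\bf 1011} (2010) 021 [arXiv:1007.0027].

\bibitem{HK} K.~Hinterbichler and J.~Khoury,
JCAP {\bf 1204} (2012) 023 [arXiv:1106.1428].

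\bibitem{review} M.~Libanov, V.~Rubakov and G.~Rubtsov,
``Towards conformal cosmology,'' arXiv:1508.07728.

\bibitem{LRR} M.~Libanov, S.~Ramazanov and V.~Rubakov,
JCAP {\bf 1106} (2011) 010 [arXiv:1102.1390].

\bibitem{LR} M.~Libanov and V.~Rubakov,
JCAP {\bf 1011} (2010) 045 [arXiv:1007.4949].

\bibitem{LMR} M.~Libanov, S.~Mironov and V.~Rubakov,
``Properties of scalar perturbations generated by conformal scalar
field,'' arXiv:1012.5737.

\bibitem{CJKS} P.~Creminelli, A.~Joyce, J.~Khoury and M.~Simonovi\'c,
JCAP {\bf 1304} (2013) 020 [arXiv:1212.3329].

\bibitem{bubble} M.~Libanov and V.~Rubakov,
``Conformal Universe as false vacuum decay,'' arXiv:1502.05897.

\bibitem{Vasy} A.~Vasy, ``The wave equation on asymptotically
de Sitter-like spaces,'' arXiv:0706.3669.

\bibitem{VW} A.~Vasy and M.~Wrochna, ``Quantum fields from global
propagators on asymptotically Minkowski and extended de Sitter
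spacetimes,'' arXiv:1512.08052.

\bibitem{stochastic} A.~A.~Starobinsky,
Lect.\ Notes Phys.\ {\bf 246} (1986) 107;\\
A.~A.~Starobinsky and J.~Yokoyama, Phys.\ Rev.\ D {\bf 50} (1994) 6357.

\bibitem{Kich} S.~Kichenassamy, {\it Fuchsian Reduction},
Birkh\"auser, 2007, Chapter 10.

\bibitem{KL} I.~Kadar and W.~Li, ``Scattering and stability for ODE-type
blow-up surfaces for focusing nonlinear wave equations,''
arXiv:2602.02715.

\bibitem{Junker} W.~Junker, ``Adiabatic vacua and Hadamard states for
scalar quantum fields on curved spacetime,'' arXiv:hep-th/9507097.

\bibitem{Shubin} R.~T.~Seeley,
Proc.\ Symp.\ Pure Math.\ {\bf 10} (1967) 288;\\
M.~A.~Shubin, {\it Pseudodifferential Operators and Spectral Theory},
Springer, 2001, Chapters I and II.

\bibitem{Davies} E.~B.~Davies, {\it Heat Kernels and Spectral Theory},
Cambridge University Press, 1989.

\bibitem{OR} M.~Osipov and V.~Rubakov,
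``Scalar tilt from broken conformal invariance,'' arXiv:1007.3417.

\end{thebibliography}
\end{document}
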